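\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{From polynomial equations to braces and pre-Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime. We prove that it is NP-complete to decide whether a finite $p$-group, given by a power-commutator presentation, is the adjoint group of a brace. This remains true for powerful groups of derived length at most three.

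The groups come from a solvable Lie ring attached to an arbitrary system of quadratic equations. This Lie ring has a pre-Lie product over a field of characteristic zero exactly when the system has a solution in that field. Consequently, deciding whether a solvable Lie group has a left-invariant affine structure is complete for the existential theory of the reals. Recognising the polycyclic fundamental groups of compact complete affine manifolds is at least as hard. Our method does not cover nilpotent Lie algebras or $p$-groups of bounded class.
\end{abstract}

\section{Introduction}

Fix a prime $p$. This paper is about the question of which groups, and in particular which finite $p$-groups, are adjoint groups of braces.

Braces are due to Rump \cite{R1}. The adjoint groups of finite braces are exactly the permutation groups of finite involutive non-degenerate solutions of the Yang--Baxter equation, and they are called {\em IYB groups} \cite{CJR}. They are solvable \cite{ESS}. Describing them is one of the basic problems of the subject \cite{CJR,Ve}.

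This problem has an older relative in geometry. Milnor \cite{Mi} asked whether every simply connected solvable Lie group has a complete left-invariant affine structure. He also asked whether every torsion-free virtually polycyclic group is the fundamental group of a compact complete affine manifold. Left-invariant affine structures correspond to pre-Lie products on the Lie algebra. Benoist \cite{Be} and Burde \cite{Bu} found nilpotent counterexamples. Following a suggestion of Rump \cite{R2}, Bachiller \cite{Ba} turned one of these into a finite $p$-group which is not an IYB group.

It remained to find out which groups do carry such structures. On the positive side, finite groups of class two are IYB groups \cite{AW}, and so are finite solvable groups whose Sylow subgroups have class at most two \cite{MBJ}. Shalev and Smoktunowicz \cite{SS} attached a pre-Lie ring to every brace of order $p^n$ with $p>n+1$, and Trappeniers \cite{Tr} obtained a full correspondence for $p>n$. Shalev and Smoktunowicz also asked whether every finite powerful $p$-group is an IYB group. Gong \cite{Go} recently gave counterexamples for $p>24$.

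Here we show that these classification problems contain the problem of solving arbitrary polynomial equations. To our knowledge no hardness result was known for any of them. From a system $\Sigma$ of quadratic equations over $\Z$ we construct, in polynomial time, a solvable Lie ring $\g$. We then prove the following.

\begin{itemize}
\item Over a field $K$ of characteristic zero, $\g$ has a pre-Lie product if and only if it has a complete one, and this happens if and only if $\Sigma$ has a solution in $K$ (Theorem \ref{fields}).
\item An associated polycyclic group is the fundamental group of a compact complete affine manifold if and only if $\Sigma$ has a real solution (Theorem \ref{polycyclic}).
\item For every prime $p$, including $p=2$, recognising IYB groups among powerful $p$-groups is NP-complete (Theorem \ref{np}).
\item For every monic $f\in\Z[t]$ without repeated roots, one Lie ring gives powerful groups $G_p$ of order $p^N$, with $N$ fixed, such that $G_p$ is an IYB group if and only if $f$ has a root in $\Z_p$ (Theorem \ref{primes}).
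\end{itemize}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no collection of obstructions verifiable in polynomial time accounts for all $p$-groups which are not IYB groups.

The proof has four steps. In Section \ref{secs} we construct one graded nilpotent Lie ring with a distinguished central element $w$. In Section \ref{secn} we show that $w$ acts non-trivially in every homogeneous pre-Lie product, and we use this to encode $\Sigma$. In Section \ref{secg} we adjoin a derivation which allows us to make any pre-Lie product homogeneous. In Section \ref{secG} we pass from braces to approximate pre-Lie products, for all primes.

Three ideas are borrowed. Writing quadratic equations as linear conditions on a matrix of rank one is standard; compare \cite{BFS}. Section \ref{secg} is an infinitesimal and quantitative form of Auslander's use of a torus in the algebraic hull of an affine action \cite{Au}. In Section \ref{secG} we linearise commutators of high powers, as in Shalev's finite version of Lazard's Lie ring \cite{Sh}, which also underlies \cite{SS}.

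\section{Background information}

A {\em brace} is a set $A$ with an abelian group operation $+$ and a group operation $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$. Its {\em adjoint group} is $(A,\circ)$. The maps $b\mapsto a\circ b$ are affine. Thus a finite group is an IYB group if and only if it acts regularly by affine maps on an abelian group.

A {\em pre-Lie product} on a Lie ring $\h$ is a bilinear product such that
\begin{equation}\label{prelie}
x\cdot y-y\cdot x=[x,y],\qquad [x,y]\cdot u=x\cdot(y\cdot u)-y\cdot(x\cdot u).
\end{equation}
Writing $L_x(y)=x\cdot y$, these identities say that
\[
\rho(x)=\begin{pmatrix}L_x&x\\0&0\end{pmatrix}
\]
is a representation of $\h$. For a commutative ring $K$ we put $\h_K=\h\otimes K$.

Over a field of characteristic zero, a pre-Lie product is {\em complete} if all right multiplications have trace zero. Over $\R$, pre-Lie products correspond to left-invariant affine structures on the simply connected Lie group. Complete products correspond to complete structures, and so to simply transitive affine actions \cite{Se,Bu2}.

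Throughout, $\Sigma$ is a system of equations
\[
F_\ell(t)=\sum_{i,j=0}^{r}\alpha^\ell_{ij}t_it_j=0\qquad(1\le \ell\le q)
\]
in unknowns $t_1,\dots,t_r$, where $t_0=1$ and $\alpha^\ell_{ij}\in\Z$. Every polynomial system can be put in this form by adding unknowns. Deciding whether $\Sigma$ has a real solution is complete for the complexity class $\exists\R$, the existential theory of the reals, which contains NP \cite{ST}.

Some of our arguments are needed both exactly and up to small $p$-adic errors. The following convention lets us give them once.

\medskip
{\bf Notation 1.} In the {\em exact setting}, $K$ is a field of characteristic zero with the trivial absolute value. Everything is called {\em bounded}, and {\em negligible} means zero.

In the {\em $p$-adic setting}, $K=\Q_p$ and positive integers $n,k$ are given; $n$ will be the rank of $\g$. The norm of a vector, matrix or bilinear map is the largest absolute value of its coordinates. It is {\em bounded} if its norm is at most $p^{Cn^5}$, and {\em negligible} if its norm is at most $p^{Cn^5-k/C}$. Here $C$ is an absolute constant, which we enlarge a number of times independent of all the data. Constants implied by $O(\cdot)$ are also absolute.

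We write $x\approx y$ if $x-y$ is negligible. Any finite sum of negligible terms is negligible. So is the product of a bounded term and a negligible term, and so is a scalar whose square is negligible. An {\em approximate pre-Lie product} is a bounded bilinear product for which \eqref{prelie} holds on basis elements with $\approx$ in place of $=$.

\section{Results which will be used later}

We begin with standard facts about uniform groups; see \cite[Chapters 4, 6 and 9]{DDMS}.

\begin{lemma}\label{uniform}
Let $\h$ be a Lie ring with additive group $\Z^n$. For $i\ge2$ put $\Gamma_i=p^i\h_{\Z_p}$. The Baker--Campbell--Hausdorff formula makes $\Gamma_2$ a uniform pro-$p$ group, in which the $l$-th power of $x$ is $lx$. The $\Gamma_i$ form a central series with factors of order $p^n$, and their additive and multiplicative cosets agree. For $x,y\in\Gamma_i$, the group product is congruent to $x+y$ modulo $\Gamma_{2i-1}$, and the group commutator is congruent to $[x,y]$ modulo $\Gamma_{3i-2}$.
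\end{lemma}

The next result is due to Fried and Goldman \cite[\S1]{FG}.

\begin{lemma}\label{FG}
Let a polycyclic group act freely, properly discontinuously and cocompactly on $\R^n$ by affine maps. Then the unipotent radical of its Zariski closure acts simply transitively on $\R^n$.
\end{lemma}

We also need an estimate from linear algebra. Let $T$ be a matrix of size $n+1$ over $K$, and let $E$ be a splitting field of its characteristic polynomial. In the exact setting put $\eta=1$. In the $p$-adic setting suppose that $\|T\|\le p^{O(n^3)}$, and take $\eta$ with $n^{-O(1)}\le\eta\le1$. Divide the eigenvalues of $T$ into {\em clusters}, putting $\xi$ and $\xi'$ together when $|\xi-\xi'|<\eta$. For a cluster $\alpha$, let $P_\alpha$ be the corresponding spectral projection, which is a polynomial in $T$.

\begin{lemma}\label{spectral}
Each $P_\alpha$ is bounded. Suppose that $X$ is bounded, $l\in\Z$ and $[T,X]\approx lX$. Then $P_{\alpha'}XP_\alpha\approx0$, unless $|\xi'-\xi-l|<\eta$ for all $\xi\in\alpha$ and $\xi'\in\alpha'$.
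\end{lemma}

\begin{proof}
Let $f,f'$ be monic polynomials of degree at most $n+1$. Suppose that their roots have absolute value at most $\max(1,\|T\|)$, and that every root of $f$ is at distance at least $\eta$ from every root of $f'$. Their resultant then has absolute value at least $\eta^{(n+1)^2}$, and the minors of their Sylvester matrix are bounded. By Cramer's rule, $uf+u'f'=1$ for polynomials $u,u'$ of degree at most $n$ with bounded coefficients.

Let $f_\alpha$ be the factor of the characteristic polynomial belonging to $\alpha$. Applying the above to $f_\alpha$ and the complementary factor shows that $P_\alpha$ is bounded.

From $TX\approx X(T+l)$ we get $f_{\alpha'}(T)X\approx Xf_{\alpha'}(T+l)$. Hence $P_{\alpha'}Xf_{\alpha'}(T+l)\approx0$. If $|\xi'-\xi-l|\ge\eta$ for one pair $\xi,\xi'$, then this holds for all pairs. The first paragraph then gives $P_\alpha=f_{\alpha'}(T+l)u(T)P_\alpha$ with $u(T)$ bounded, and the result follows.
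\end{proof}

\section{The Lie ring $\s$}\label{secs}

The Lie ring constructed in this section does not depend on $\Sigma$. Let $\mathcal X=\{a,b,c_1,c_2,c_3,c_4\}$, and attach to these letters the integers
\[
(m_a,m_b,m_{c_1},m_{c_2},m_{c_3},m_{c_4})=(-3,\,5,\,9,\,-11,\,17,\,-19).
\]
They are all congruent to $1$ modulo $4$, and
\begin{equation}\label{sums}
m_a+m_b+m_{c_1}+m_{c_2}=0=m_a+m_b+m_{c_3}+m_{c_4}.
\end{equation}
We use further letters $g,h$, and letters $f_x,v_x$ for each $x\in\mathcal X$.

We write multisets of letters as commutative monomials. A {\em star} is one of the following fourteen multisets, where $x\in\mathcal X$. The letter before the semicolon is its {\em centre}, and the others are its {\em leaves}.
\begin{align*}
S_a&=(a;\ b\,c_1c_2),& S'_x&=(v_x;\ f_x\,x\,g^{20}h^{20}),\\
S_b&=(b;\ a\,c_3c_4),& S''_x&=(v_x;\ f_x\,x^2g^{20-m_x}h^{20+m_x}).
\end{align*}
The stars have two properties, the second because $|m_x|\ge3$.
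\begin{itemize}
\item[(S1)] Two leaves of a star are never the centre and a leaf of another star.
\item[(S2)] If one leaf is removed from a star, the remaining multiset is contained in no other star.
\end{itemize}

The {\em content} of a Lie monomial is its multiset of letters. Let $\hat\s$ be the Lie ring generated by the letters, with the following relations. Two letters commute unless they are the centre and a leaf of some star. A Lie monomial is zero unless its content is contained in some star.

By (S1), the leaves of each star commute. For a star with centre $v$ and a multiset $I$ of its leaves, we may therefore put $e_I=\big(\prod_{u\in I}\ad u\big)v$.

\begin{lemma}\label{basis}
The letters and the elements $e_I$ with $I\ne\emptyset$, one for each content, form a $\Z$-basis of $\hat\s$. This Lie ring is metabelian and has class $44$.
\end{lemma}

\begin{proof}
The ring is graded by content. Consider a content with at least two letters, contained in a star $S$ with centre $v$. Its component is zero if $v$ is absent, and otherwise it is spanned by the corresponding $e_I$.

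Let the leaves of $S$ act by multiplication on the free abelian group spanned by the divisors of their product, with all other monomials set equal to zero. Map $\hat\s$ to the resulting semidirect product, sending $v$ to the monomial $1$ and letters outside $S$ to zero. This shows that $e_I$ has infinite order.

A non-zero bracket of two commutators would contain the centre of a star twice, which is impossible. Finally, the largest stars have $44$ letters.
\end{proof}

For a star $S=(v;I)$ and a leaf $u$, put $z_S=e_I$ and $u_S^*=e_{I\setminus u}$, where one copy of $u$ is removed. Then $z_S$ is central and $[u,u_S^*]=z_S$. By (S2), $u_S^*$ commutes with every basis element other than $u$.

We define $\s$ by making two kinds of identifications in $\hat\s$. All the $z_S$ become one element $z$. For each letter $u$, all the $u_S^*$ become one element $u^*$, with one exception: we keep $b^*_{S_a}$ separate and denote it by $b^\circ$. The differences of identified elements span an ideal $J$, and $\s=\hat\s/J$ inherits a basis. The element
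\[
w=b^*-b^\circ
\]
is central in $\s$.

\begin{lemma}\label{seedproduct}
There is a pre-Lie product on $\s$ with the following properties. The product of two basis elements is either zero or their bracket. The element $z$ annihilates $\s$. We have $w\cdot b=b\cdot w=z$, and $w$ annihilates all other basis elements on both sides.
\end{lemma}

\begin{proof}
Give a basis element of $\hat\s$ level $3$ if its content includes some $v_x$. Otherwise give it level $2$ if it includes $b$, level $1$ if it includes $a$ but not $b$, and level $0$ in the remaining case. By Lemma \ref{basis}, elements of the same level commute. The bracket of elements of different levels lies in the span of the higher level.

For basis elements define $x\cdot y=[x,y]$ if $x$ has lower level than $y$, and $x\cdot y=0$ otherwise. The first identity in \eqref{prelie} is clear. On the span of level $l$, the map $x\mapsto L_x$ is the projection of $\hat\s$ onto its subring of levels below $l$, followed by the adjoint action. This projection is a homomorphism, so the second identity holds.

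The level of $u_S^*$ exceeds that of $u$, except when $(u,S)=(b,S_a)$. Outside this case, $u\cdot u_S^*=z_S$ and $u_S^*\cdot u=0$. Hence $J$ is a two-sided ideal for the product. In $\s$ we have $b\cdot b^*=z$, $b^\circ\cdot b=-z$ and $b^*\cdot b=b\cdot b^\circ=0$, which gives the statement about $w$.
\end{proof}

\section{The Lie ring $\n$}\label{secn}

We now bring in $\Sigma$. Add to $\s$ new basis elements $b'$, $X_i$, $Y_j$ and $W_{ij}$, for $0\le i,j\le r$. The following elements will be called {\em relators}:
\[
W_{00}-w,\qquad W_{i0}-W_{0i}\ \ (1\le i\le r),\qquad \sum_{i,j}\alpha^\ell_{ij}W_{ij}\ \ (1\le\ell\le q).
\]
For each relator $R$ add two more basis elements $P_R,Q_R$. Put
\[
[X_i,Y_j]=W_{ij},\qquad [P_R,Q_R]=R,
\]
and let all other brackets involving a new basis element be zero. The new brackets are central, so we obtain a metabelian Lie ring $\n$ of class $44$.

We grade $\n$ by the free abelian group $\Lambda$ with basis $\eps,\eps_0,\eps',\eps''$ and $\eps_x$ ($x\in\mathcal X$). For $x\in\mathcal X$ put
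\[
\wt x=m_x\eps,\qquad \wt h=\eps_0,\qquad \wt g=\eps_0+\eps,\qquad \wt f_x=\eps_x,
\]
and choose $\wt v_x$ so that $S'_x$ has total weight zero. Then every star has total weight zero, by \eqref{sums} and the relation $\wt x=m_x(\wt g-\wt h)$. So $\s$ is graded. Give the new basis elements the weights
\begin{gather*}
\wt Y_j=\eps',\qquad \wt b'=\eps'+5\eps,\qquad \wt X_i=-\eps'-5\eps,\\
\wt W_{ij}=-5\eps,\qquad \wt P_R=\eps'',\qquad \wt Q_R=-\eps''-5\eps.
\end{gather*}
We call an element of $\Lambda$ {\em missing} if no basis element of $\n$ has that weight.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(i)] The component of weight zero is $\Z z$.
\item[(ii)] The sum of the weights of two leaves of a star is missing. This includes two copies of a repeated leaf.
\item[(iii)] Each of $[a,b]$, $[v_x,x]$, $[v_x,g]$, $[v_x,h]$ and $b'$ spans its weight component.
\item[(iv)] The weights $\wt X_i+\wt b$, $\wt P_R+\wt b$ and $\wt Q_R+\wt b$ are missing.
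\end{enumerate}
\end{lemma}

\begin{proof}
The weight of $e_I$ is minus the weight of the leaves outside $I$. We first list the basis elements with weight in $\Z\eps$. Apart from $z$, they are of three types.
\begin{itemize}
\item The elements $x$, $x^*$ ($x\in\mathcal X$), $b^\circ$ and $W_{ij}$. Their weights are odd multiples of $\eps$.
\item The elements obtained by omitting $x^2$ from $S''_x$. The coefficients $-2m_x$ are $6,-10,-18,22,-34,38$.
\item The elements of contents $ab,ac_1,ac_2,bc_3,bc_4$. The coefficients are $2,6,-14,22,-14$.
\end{itemize}
This proves (i) and the case $[a,b]$ of (iii).

If two leaves of a star both lie in $\mathcal X$, their total weight is the negative of a weight of the second or third type, by \eqref{sums}. No two of the listed numbers are negatives of each other, so this total is missing. Any other pair of leaves has a positive coefficient at $\eps_0$ or at some $\eps_x$. Only $g,h,f_x$ have such weights, and the total differs from these because $|m_x|\ge3$. This proves (ii).

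The basis elements with negative coefficient at $\eps_x$ have contents $v_xx^ig^jh^l$. Their weights are $\wt v_x+(im_x+j)\eps+(j+l)\eps_0$. Since $|m_x|\ge3$, such a weight determines $i,j,l$ when $j+l\le1$. The remaining claims follow by looking at the coefficients of $\eps'$ and $\eps''$.
\end{proof}

The set $\Omega\subset\Lambda$ of weights of $\n$ is finite, contains $0$, and does not depend on $\Sigma$. Fix a homomorphism $\Lambda\to\Z$ which is injective on $\Omega+\Omega$. From now on we use the resulting grading $\n=\bigoplus_{\mu\in\Z}\n_\mu$. Lemma \ref{weights} still holds, and all weights lie in $[-\beta,\beta]$ for an absolute constant $\beta$.

\begin{proposition}\label{yes}
If $\Sigma$ has a solution in a commutative ring $K$, then $\n_K$ has a graded pre-Lie product which is annihilated by $z$.
\end{proposition}

\begin{proof}
Let $t$ be a solution. Extend the product of Lemma \ref{seedproduct} by
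\begin{gather*}
X_i\cdot Y_j=W_{ij},\qquad P_R\cdot Q_R=R,\qquad Y_j\cdot b=b\cdot Y_j=t_jb',\\
X_i\cdot b'=b'\cdot X_i=t_iz,\qquad W_{ij}\cdot b=b\cdot W_{ij}=t_it_jz.
\end{gather*}
All other products involving a new basis element are zero. This product is graded, and its commutator is the given bracket. Every relator annihilates $\n_K$, because $t$ solves $\Sigma$ and $w\cdot b=b\cdot w=z$.

It remains to show that $(x,y,u)=x\cdot(y\cdot u)-(x\cdot y)\cdot u$ is symmetric in $x$ and $y$. No product has a component along $b$. So for three basis elements, not all in $\s$, both terms vanish unless the three are $X_i,Y_j,b$ in some order. In that case
\begin{gather*}
(X_i,Y_j,b)=(Y_j,X_i,b)=0,\qquad (X_i,b,Y_j)=(b,X_i,Y_j)=t_it_jz,\\
(Y_j,b,X_i)=(b,Y_j,X_i)=-t_it_jz.\qedhere
\end{gather*}
\end{proof}

We turn to the converse, in either setting of Notation 1. Let $\h$ be a Lie algebra over $K$ which contains $\n_K$, with a basis extending that of $\n$. Call a product on $\h$ {\em homogeneous on $\n$} if the following holds. Whenever $x\in\n_\mu$, $y\in\n_\nu$ and $\mu+\nu\neq0$, the product $x\cdot y$ differs negligibly from an element of $\n_{\mu+\nu}\otimes K$.

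\begin{proposition}\label{no}
If $\h$ has an approximate pre-Lie product which is homogeneous on $\n$, then there is a bounded $t\in K^r$ with $F_\ell(t)\approx0$ for all $\ell$.
\end{proposition}

\begin{proof}
Let $\phi:\h\to K$ be the coordinate along $z$.

{\bf Part 1.} We derive an identity for a star $S$ with centre $v$. By Lemma \ref{weights}(ii), the product of any two of its leaves is negligible. Their left multiplications commute up to negligible errors. Write $L_I$ for the product of the $L_u$ over a multiset $I$ of leaves.

If $u$ is a further leaf, then \eqref{prelie} and induction on $|I|$ give
\[
e_I\cdot u\approx L_I(v\cdot u),\qquad e_{Iu}\approx u\cdot e_I-L_I(v\cdot u).
\]
Fix a leaf $u$, and let $I$ consist of all the other leaves, with multiplicity. Start from $[u,v]$ and apply the second formula once for each member of $I$. Using the first formula to identify the terms, we obtain
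\[
z\approx L_I[u,v]-\sum_{y\in I}y_S^*\cdot y,\qquad u_S^*\cdot u\approx L_I(v\cdot u).
\]
Put $d_S(y)=-\phi(y_S^*\cdot y)$. If $v\cdot u\approx\omega(v,u)[v,u]$ for a bounded scalar $\omega(v,u)$, it follows that
\begin{equation}\label{star}
d_S(u)\approx\omega(v,u)\Big(1-\sum_{y\in I}d_S(y)\Big).
\end{equation}
By Lemma \ref{weights}(iii), such scalars exist for the pairs $(a,b)$, $(b,a)$, $(v_x,x)$, $(v_x,g)$ and $(v_x,h)$. Moreover $\omega(a,b)+\omega(b,a)\approx1$.

Because of the identifications in $\s$, the number $d_S(y)=d(y)$ does not depend on $S$. The one exception is $d_{S_a}(b)$, which we denote by $d^\circ$.

{\bf Part 2.} We show that $\phi(w\cdot b)\approx1$. Put $d_0=d(g)-d(h)$ and, for $x\in\mathcal X$,
\[
\Delta_x=d(x)-m_xd_0.
\]
The sums of $d$ over the leaves of $S''_x$ and of $S'_x$ differ by $\Delta_x$. Take $u\in\{x,g,h\}$ and compare \eqref{star} for these two stars. This gives $\omega(v_x,u)\Delta_x\approx0$, and then $d(u)\Delta_x\approx0$ by \eqref{star} again. Since $\Delta_x$ is an integer combination of these three numbers $d(u)$, we get $\Delta_x^2\approx0$. Therefore $d(x)\approx m_xd_0$ for all $x\in\mathcal X$.

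By \eqref{sums}, both $d(c_1)+d(c_2)$ and $d(c_3)+d(c_4)$ are now $\approx-d(a)-d(b)$. Applying \eqref{star} to $S_a$ and $S_b$ gives
\[
d^\circ\approx\omega(a,b)\big(1+d(a)+d(b)\big),\qquad d(a)\approx\omega(b,a)\big(1+d(a)+d(b)\big).
\]
Adding these, we find $\phi(w\cdot b)=d^\circ-d(b)\approx1$.

{\bf Part 3.} Put $\xi_{ij}=\phi(W_{ij}\cdot b)$. By Lemma \ref{weights}(iii) and (iv), $Y_j\cdot b\approx\sigma_jb'$ for a bounded scalar $\sigma_j$, and $X_i\cdot b\approx0$. Hence
\[
W_{ij}\cdot b\approx X_i\cdot(Y_j\cdot b)-Y_j\cdot(X_i\cdot b)\approx\sigma_j\,X_i\cdot b'.
\]
So $\xi_{ij}\xi_{00}\approx\xi_{i0}\xi_{0j}$. For each relator, Lemma \ref{weights}(iv) gives
\[
R\cdot b\approx P_R\cdot(Q_R\cdot b)-Q_R\cdot(P_R\cdot b)\approx0.
\]
Together with Part 2, this yields $\xi_{00}\approx1$, $\xi_{i0}\approx\xi_{0i}$ and $\sum\alpha^\ell_{ij}\xi_{ij}\approx0$. Put $t_i=\xi_{i0}$ for $i\ge1$. Then $\xi_{ij}\approx t_it_j$, and so $F_\ell(t)\approx0$.
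\end{proof}

\section{The Lie ring $\g$}\label{secg}

Let $n=1+3\operatorname{rank}\n$ and $B=100\beta^2n$. Define two linear forms on $\Z^3$ by
\[
\lambda(\mu)=\mu_1+B\mu_2+B^2\mu_3,\qquad \theta(\mu)=\mu_1+B^3\mu_2+B^6\mu_3.
\]
Grade the direct sum $\n^3$ by $\Z^3$, using the $j$-th coordinate for the $j$-th copy $\n^{(j)}$. Let
\[
\g=\Z\tau\ltimes\n^3,
\]
where $\tau$ has weight zero and acts on the component of weight $\mu$ as multiplication by $\lambda(\mu)$. Then $\g$ has rank $n$ and derived length three. It can be computed from $\Sigma$ in polynomial time. For a linear form $\kappa$, let $D_\kappa$ be the derivation which multiplies the component of weight $\mu$ by $\kappa(\mu)$. Thus $\ad\tau=D_\lambda$.

\begin{lemma}\label{yesg}
If $\Sigma$ has a solution in a commutative ring $K$, then $\g_K$ has a pre-Lie product whose right multiplications have trace zero. This remains true if $\lambda$ is replaced by any linear form with values in $K$.
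\end{lemma}

\begin{proof}
Use the product of Proposition \ref{yes} on each copy of $\n_K$, and put $\tau\cdot x=[\tau,x]$ and $x\cdot\tau=0$ for all $x$. Since the product on $\n_K^3$ is graded, $\ad\tau$ is a derivation of it, and \eqref{prelie} follows. Right multiplication by an element of non-zero weight shifts the grading, so it has trace zero. Right multiplication by $\tau$, or by a copy of $z$, is zero.
\end{proof}

\begin{proposition}\label{homog}
Suppose that $\g_K$ has an approximate pre-Lie product. In the $p$-adic setting suppose also that its norm is at most $p^{O(n^3)}$. Then $\g_K$ has an approximate pre-Lie product which is homogeneous on one of the three copies of $\n$.
\end{proposition}

\begin{proof}
Put $\eta=1$ in the exact setting and $\eta=B^{-8}$ in the $p$-adic setting. In both cases,
\begin{equation}\label{gap}
\text{an integer $l\in[-B^8,B^8]$ with $|l|<\eta$ is zero.}
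\end{equation}

{\bf Part 1.} We find a bounded $y\in\g_K$ such that $\delta=D_\theta-\ad y$ satisfies
\begin{equation}\label{der}
\delta(x\cdot x')\approx\delta x\cdot x'+x\cdot\delta x'
\end{equation}
for basis elements $x,x'$.

Apply Lemma \ref{spectral} to $T=\rho(\tau)$. Form a graph whose vertices are the clusters. For each weight $\mu$ of $\g$, draw an arrow $\alpha\to\alpha'$ labelled $\mu$ if $|\xi'-\xi-\lambda(\mu)|<\eta$ for $\xi\in\alpha$, $\xi'\in\alpha'$. Consider a cycle without repeated vertices, traversing arrows in either direction, and let $\nu$ be the signed sum of its labels. The coordinates of $\nu$ have size at most $(n+1)\beta<B/2$, and $|\lambda(\nu)|<\eta$. By \eqref{gap}, $\lambda(\nu)=0$, and hence $\nu=0$.

So there is an integer-valued function $\psi$ on the clusters with $\psi(\alpha')-\psi(\alpha)=\theta(\mu)$ along every arrow. We may assume that $\psi$ vanishes on the cluster of the eigenvalue $0$. The matrix $D=\sum\psi(\alpha)P_\alpha$ is bounded, and its last row is zero. If $x$ is a basis element of weight $\mu$, then $[T,\rho(x)]\approx\lambda(\mu)\rho(x)$. Lemma \ref{spectral} therefore gives
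\[
[D,\rho(x)]\approx\rho(D_\theta x).
\]

This condition on $D$ is linear, with coefficients in $K$. Apply a $K$-linear retraction $E\to K$ to the entries of $D$. In the $p$-adic setting we can choose one of norm at most $p$, because $\Z_p$ is a direct summand of the ring of integers of $E$. So we may assume that $D$ has entries in $K$.

Let $y\in\g_K$ be given by the last column of $D$. Then $D-\rho(y)$ is block diagonal, with blocks $D'$ and $0$, and $[D-\rho(y),\rho(x)]\approx\rho(\delta x)$. Comparing last columns gives $D'\approx\delta$. Comparing the upper left blocks then gives \eqref{der}.

{\bf Part 2.} We choose the copy of $\n$. Write $y=c\tau+m$ with $c\in K$ and $m\in\n_K^3$. Then $\delta=D_\kappa-\ad m$, where $\kappa=\theta-c\lambda$.

Let $\mathcal E$ be the set of non-zero vectors in $\Z^3$ with at most two non-zero coordinates, all of size at most $3\beta$. Suppose that $\nu,\nu'\in\mathcal E$ satisfy $|\kappa(\nu)|,|\kappa(\nu')|<\eta$. Put $M_{ij}=\nu_i\nu'_j-\nu_j\nu'_i$. Then
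\[
\kappa(\nu)\lambda(\nu')-\kappa(\nu')\lambda(\nu)=(B-B^3)M_{12}+(B^2-B^6)M_{13}+(B^5-B^7)M_{23}.
\]
By \eqref{gap} this integer is zero. The $M_{ij}$ have size at most $18\beta^2<B/5$, so they all vanish. Thus all such vectors are proportional, and they have a common zero coordinate $j$. For this $j$,
\begin{equation}\label{sep}
|\kappa(\nu)|\ge\eta\quad\text{whenever $\nu\in\mathcal E$ and $\nu_j\ne0$.}
\end{equation}

{\bf Part 3.} Write $m=m_1+m_2$, with $m_1\in\n_K^{(j)}$ and $m_2$ in the other two copies. We remove $m_1$ by conjugation.

Suppose that $m_1$ lies in the $l$-th term of the lower central series of $\n_K^{(j)}$. We may discard its component of weight zero, which is central in $\g_K$. By \eqref{sep}, $u=-D_\kappa^{-1}m_1$ is defined and bounded, and it lies in the same term of the series. Since $[\ad u,D_\kappa]=\ad m_1$, we have
\[
e^{\ad u}\,\delta\,e^{-\ad u}=D_\kappa-\ad(m_1'+m_2),
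\]
where $m_1'$ is bounded and lies in the next term of the series. Transport the product by the automorphism $e^{\ad u}$, which is bounded and has a bounded inverse. After at most $44$ such steps we have an approximate pre-Lie product satisfying \eqref{der} with $\delta=D_\kappa-\ad m_2$.

{\bf Part 4.} Let $\mathfrak c$ be the span of $\tau$ and the other two copies of $\n$. The map $\delta$ preserves $\mathfrak c$ and agrees with $D_\kappa$ on $\n_K^{(j)}$. Take basis elements $x,x'$ of $\n^{(j)}$ whose total weight $\nu$ is non-zero. By \eqref{der},
\[
(\delta-\kappa(\nu))(x\cdot x')\approx0.
\]

By \eqref{sep}, $D_\kappa-\kappa(\nu)$ has a bounded inverse on $\mathfrak c$, and also on each component of $\n_K^{(j)}$ of weight other than $\nu$. The operator $(D_\kappa-\kappa(\nu))^{-1}\ad m_2$ maps $\mathfrak c$ into the other two copies and moves down their lower central series. So its $45$-th power is zero, and $\delta-\kappa(\nu)$ has a bounded inverse on $\mathfrak c$ as well. Hence every component of $x\cdot x'$ outside the weight $\nu$ part of $\n_K^{(j)}$ is negligible.
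\end{proof}

\section{The groups $G(\h,p,k)$}\label{secG}

In this section $\h$ is any Lie ring with additive group $\Z^n$, where $n\ge5$. With the notation of Lemma \ref{uniform}, put
\[
G(\h,p,k)=\Gamma_2/\Gamma_{k+2}.
\]
This is a powerful group of order $p^{nk}$, and its exponent is $p^k$. Our first lemma is the familiar construction of the group of flows; compare \cite{R2,SS}.

\begin{lemma}\label{flows}
If $\h_{\Z_p}$ has a pre-Lie product, then $G(\h,p,k)$ is an IYB group.
\end{lemma}

\begin{proof}
The map $x\mapsto\exp\rho(x)$ is a homomorphism on $\Gamma_2$. It gives an affine action on the additive group $p^2\h_{\Z_p}$. An element $x\in\Gamma_i$ moves each point $y$ to $y+x$ modulo $p^{i+1}\h_{\Z_p}$. So the action on $p^2\h_{\Z_p}/p^{k+2}\h_{\Z_p}$ factors through $G(\h,p,k)$, and it is transitive by successive approximation. The two groups have the same order, so the action is regular.
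\end{proof}

The next result is an approximate converse. It needs no hypothesis on $p$ or on the additive group of the brace.

\begin{proposition}\label{approx}
Let $k\ge15n^3$, and suppose that $G=G(\h,p,k)$ is an IYB group. Then $\h_{\Q_p}$ has a bilinear product of norm at most $p^{O(n^3)}$ which satisfies \eqref{prelie} on basis elements with errors of norm at most $p^{O(n^3)-k/3}$.
\end{proposition}

\begin{proof}
Let $G$ act regularly by affine maps on the abelian group $A$. Put $d_i=\dim p^iA/p^{i+1}A$. This sequence is non-increasing, and its sum is $nk$.

{\bf Part 1.} We show that
\begin{equation}\label{deep}
\Gamma_{n+1+i}\ \text{acts trivially on}\ A/p^iA\qquad(i\ge1).
\end{equation}
Let $e$ be least with $p^e>d_0$. The affine action on $A/pA$ is given by unipotent matrices of size $d_0+1$, so $\Gamma_{e+2}$ acts trivially. Transitivity gives $2^{e-1}\le d_0\le ne$. Since $n\ge5$, this forces $e\le n$, which proves the case $i=1$.

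If an affine map $\gamma$ is trivial on $A/p^iA$, then $\gamma^p(y)-y\equiv p(\gamma(y)-y)$ modulo $p^{2i}A$. So $\gamma^p$ is trivial on $A/p^{i+1}A$, and \eqref{deep} follows by induction.

{\bf Part 2.} We show that
\begin{equation}\label{shape}
d_l=n\qquad\text{for }n^2\le l\le k-2n^3.
\end{equation}
By \eqref{deep} and transitivity,
\begin{equation}\label{partial}
d_0+\dots+d_{l-1}\le n(n+l-1)\qquad(l\ge1).
\end{equation}
Taking $l=n^2$ shows that $d_l\le n$ for all $l\ge n^2$.

Next we bound the exponent of $A$. Let $H$ be the image of $\Gamma_{n+3}$ in $G$. It has index $p^{n^2+n}$ and acts trivially on $A/p^2A$. Let $H_i$ be the stabiliser in $G$ of $0\in A/p^iA$. The ratios
\[
|H_i:H_{i+1}|\,\big/\,|H_i\cap H:H_{i+1}\cap H|\qquad(i\ge0)
\]
are non-negative powers of $p$, and their product is $|G:H|$. So one of them, with $i\le n^2+n$, equals $1$. For this $i$, the group $H_i\cap H$ is transitive on $p^iA/p^{i+1}A$.

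For $\gamma\in H_i\cap H$ we have $\gamma^p(0)\equiv p\gamma(0)$ modulo $p^{i+2}A$. Repeating this gives
\[
0=\gamma^{p^k}(0)\equiv p^k\gamma(0)\pmod{p^{i+k+1}A}.
\]
Hence $p^{i+k}A=p^{i+k+1}A$, and so $p^{k+n^2+n}A=0$.

Now suppose that $d_l<n$, where $1\le l\le k$. By \eqref{partial},
\[
nk\le n(n+l-1)+(n-1)(k+n^2+n-l).
\]
This gives $k<l+2n^3$, which proves \eqref{shape}.

{\bf Part 3.} Put $j=\lfloor k/3\rfloor-n^3$, $s=n^2+n+1$ and $t=s+j$. Note that $j>ns$. By \eqref{shape}, the section $p^{n^2}A/p^{n^2+3j}A$ is free of rank $n$ over $\Z/p^{3j}$. By \eqref{deep}, $\Gamma_s$ acts on it by affine maps. We obtain a homomorphism
\[
\sigma:\Gamma_s\to\mathrm{GL}_{n+1}(\Z/p^{3j})
\]
which is trivial modulo $p^i$ on $\Gamma_{s+i}$, for $i\le3j$.

For $x\in\h_{\Z_p}$ write $\sigma(p^tx)=1+p^jX(x)$. The product formula in Lemma \ref{uniform} shows that $X$ is additive modulo $p^j$. By the commutator formula, the commutator of $\sigma(p^tx)$ and $\sigma(p^ty)$ equals $\sigma(p^t[x,y])^{p^t}$. Modulo $p^{3j}$ this reads
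\[
1+p^{2j}[X(x),X(y)]\equiv1+p^{t+j}X([x,y]).
\]
Hence
\begin{equation}\label{Xrep}
[X(x),X(y)]\equiv p^sX([x,y])\pmod{p^j}.
\end{equation}
Lift $X$ modulo $p^j$ to a $\Z_p$-linear map
\[
x\mapsto\begin{pmatrix}T_x&\pi(x)\\0&0\end{pmatrix},\qquad T_x\in M_n(\Z_p),\quad \pi(x)\in\Z_p^n.
\]

The normal subgroup $\Gamma_t$ has index at most $p^{nt}$ in $\Gamma_2$. So its orbits on $A/p^{n^2+2j}A$ have at least $p^{2nj-nt}=p^{nj-ns}$ points. The orbit of $0$ consists of the vectors $p^j\pi(x)$. Therefore the image of $\pi$ in $(\Z/p^j)^n$ has index at most $p^{ns}$. Since $j>ns$, the map $\pi$ is invertible over $\Q_p$, and $\|\pi^{-1}\|\le p^{ns}$.

Define $x\cdot y=p^{-s}\pi^{-1}(T_x\pi(y))$. This product has norm at most $p^{(n+1)s}$. By \eqref{Xrep}, both identities \eqref{prelie} hold with errors of norm at most $p^{(n+2)s-j}$.
\end{proof}

\section{Main results}

We keep the Lie ring $\g$ constructed from $\Sigma$ in Section \ref{secg}, and begin with fields.

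\begin{theorem}\label{fields}
For a field $K$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ has a solution in $K$;
\item[(ii)] $\g_K$ has a complete pre-Lie product;
\item[(iii)] $\g_K$ has a pre-Lie product.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{yesg} shows that (i) implies (ii), and (ii) clearly implies (iii). Propositions \ref{homog} and \ref{no}, in the exact setting, show that (iii) implies (i).
\end{proof}

\begin{corollary}
Let a simply connected solvable Lie group be given by integer structure constants of its Lie algebra. Deciding whether it has a left-invariant affine structure is $\exists\R$-complete, and the same holds for complete left-invariant affine structures. Moreover, there is a simply connected solvable Lie group with no left-invariant affine structure whose complexification has a complete one.
\end{corollary}

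\begin{proof}
The identities \eqref{prelie} and the trace condition are polynomial equations in the structure constants of the product. So both problems lie in $\exists\R$, and they are hard by Theorem \ref{fields}. For the last statement take $\Sigma$ to be $t_1^2+1=0$.
\end{proof}

Next we treat Milnor's question about fundamental groups. Let $\mathcal O$ be the ring of integers of the cyclic cubic field $\Q(\cos(2\pi/7))$. Let $u\in\mathcal O^\times$ be the square of a unit of infinite order. Its conjugates $u_1,u_2,u_3$ are positive. They are pairwise multiplicatively independent, because a generator of the Galois group has no eigenvector in $\mathcal O^\times\otimes\Q$.

For a suitable absolute constant $c\in\Z$, the lattice $c(\n\otimes\mathcal O)$ is a group $N$ under the Baker--Campbell--Hausdorff formula. Let $\alpha$ be the automorphism of $N$ which multiplies the component of weight $\mu$ by $u^\mu$. Put $\Pi=N\rtimes\langle\alpha\rangle$. This is a torsion-free polycyclic group of Hirsch length $n$. Since $N$ has bounded class, a polycyclic presentation of $\Pi$ can be computed from $\Sigma$ in polynomial time.

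\begin{theorem}\label{polycyclic}
The group $\Pi$ is the fundamental group of a compact complete affine manifold if and only if $\Sigma$ has a real solution.
\end{theorem}

\begin{proof}
We have $\n\otimes\mathcal O\otimes\R=\n_\R^3$. So $\Pi$ is a cocompact lattice in the simply connected group with Lie algebra $\R\tau\ltimes\n_\R^3$, where $\lambda$ is replaced by $\mu\mapsto\sum\mu_j\log u_j$. If $\Sigma$ has a real solution, this group has a simply transitive affine action by Lemma \ref{yesg}. The quotient by $\Pi$ is the required manifold.

Conversely, let $\Pi$ act freely, properly discontinuously and cocompactly on an affine space. Its dimension is then $n$. Let $\Pi_0$ be the intersection of $\Pi$ with the identity component of its Zariski closure, and put $N_0=[\Pi_0,\Pi_0]$. By the Lie--Kolchin theorem, $N_0$ acts unipotently. It has finite index in $N$, because no positive power of $\alpha$ has the eigenvalue $1$ on the abelianisation of $\n_\R^3$. The Zariski closure $U_0$ of $N_0$ is a quotient of the real Mal'cev completion of $N$.

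Let $\alpha=\alpha_s\alpha_u$ be the Jordan decomposition of the affine map $\alpha$. The unipotent radical $U$ of the Zariski closure of $N_0\langle\alpha\rangle$ is generated by $U_0$ and the one-parameter group through $\alpha_u$. By Lemma \ref{FG}, $U$ acts simply transitively. Comparing dimensions, its Lie algebra is $\mathfrak u=\R\log\alpha_u\oplus\n_\R^3$.

The semisimple affine map $\alpha_s$ has a fixed point. Taking this point as the origin, we obtain a pre-Lie product on $\mathfrak u$ which is invariant under conjugation by $\alpha_s$. This conjugation fixes $\log\alpha_u$ and agrees with $\alpha$ on $\n_\R^3$. For $\mu\ne0$, its eigenspace for $u_1^\mu$ is the component of weight $\mu$ in the first copy of $\n_\R$. So the product is homogeneous on that copy, and Proposition \ref{no} gives a real solution.
\end{proof}

We now come to finite braces. The groups $G(\g,p,k)$ are powerful and have derived length at most three.

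\begin{theorem}\label{finite}
There is an absolute integer constant $C\ge15$ such that the following holds for every system $\Sigma$, every prime $p$ and every $k\ge Cn^5$.
\begin{enumerate}
\item[(i)] If $\Sigma$ has a solution in $\Z_p$, then $G(\g,p,k)$ is an IYB group.
\item[(ii)] If $G(\g,p,k)$ is an IYB group, then there is $t\in\Q_p^r$ with $\|t\|\le p^{Cn^5}$ and $|F_\ell(t)|\le p^{Cn^5-k/C}$ for all $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemmas \ref{yesg} and \ref{flows}. For (ii), apply Proposition \ref{approx}, and then Propositions \ref{homog} and \ref{no} in the $p$-adic setting.
\end{proof}

In the next theorem a group of order $p^N$ is given, as usual, by a consistent power-commutator presentation on $N$ generators.

\begin{theorem}\label{np}
For every prime $p$, deciding whether a finite $p$-group is the adjoint group of a brace is NP-complete. The problem remains NP-hard for powerful groups of derived length at most three.
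\end{theorem}

\begin{proof}
{\bf Part 1.} We show that the problem lies in NP. A certificate for a group $G$ of order $p^N$ consists of:
\begin{itemize}
\item an abelian group $A$ of order $p^N$, with a chain $A=A_0>\dots>A_N=0$ of subgroups of successive index $p$;
\item an affine map of $A$ for each generator of $G$, whose linear part preserves the chain and is trivial on its factors;
\item words $\gamma_1,\dots,\gamma_N$ in normal form with $\gamma_i(0)\in A_{i-1}\setminus A_i$.
\end{itemize}
These conditions, and the defining relations of $G$, can be checked in polynomial time. Every regular affine action provides such data. Conversely, given the data, a power of $\gamma_i$ moves any point of $A_{i-1}$ into $A_i$. So the action is transitive, and hence regular.

{\bf Part 2.} We reduce from the following NP-complete problem \cite{Sc}: given a family of three-element subsets of $\{1,\dots,r\}$, decide whether some set meets each of them exactly once. Let $\Sigma$ consist of the equations $t_i^2=t_i$, together with $t_i+t_j+t_l=1$ for each given subset $\{i,j,l\}$. Put $k=2C^2n^5$ and $G=G(\g,p,k)$.

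If the required set exists, then $G$ is an IYB group by Theorem \ref{finite}(i). Conversely, suppose that $G$ is an IYB group. By Theorem \ref{finite}(ii), the equations hold in $\Q_p$ with errors of absolute value at most $p^{-2}$. Then each $t_i$ lies in $\Z_p$ and is congruent to $0$ or $1$ modulo $p^2$. Since $p^2\ge4$, these values $0$ and $1$ satisfy the linear equations exactly.

It remains to compute a presentation of $G$. The group $\Gamma_2$ is the semidirect product of $p^2\n_{\Z_p}^3$ by $p^2\Z_p\tau$. Multiplication in the first factor is given by a fixed Lie polynomial, and the second factor acts by diagonal matrices. So products modulo $\Gamma_{k+2}$ can be computed in polynomial time. Take as generators the $nk$ elements $p^ie$, where $2\le i\le k+1$ and $e$ runs through the basis of $\g$. Normal forms are found one layer $\Gamma_i/\Gamma_{i+1}$ at a time. This gives all the power and commutator relations in polynomial time.
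\end{proof}

Finally, we fix the Lie ring and let the prime vary.

\begin{theorem}\label{primes}
Let $f\in\Z[t]$ be a non-constant monic polynomial without repeated roots. There are a Lie ring $\g$ and an integer $k$ such that, for every prime $p$, the group $G(\g,p,k)$ is an IYB group if and only if $f$ has a root in $\Z_p$.
\end{theorem}

\begin{proof}
Write $f=\sum_{i=0}^r f_it^i$. Let $\Sigma$ consist of $t_{i+1}=t_1t_i$ for $1\le i<r$, together with $\sum f_it_i=0$. A root of $f$ in $\Z_p$ gives an IYB group by Theorem \ref{finite}(i).

Conversely, Theorem \ref{finite}(ii) gives $t_1\in\Q_p$ with $|f(t_1)|\le p^{rCn^5-k/C}$. Choose $k$ so large that this bound is less than $|\operatorname{disc}f|^2$ for every $p$. Then $t_1\in\Z_p$, because $f$ is monic. The discriminant lies in the ideal $(f,f')$ of $\Z[t]$, so $|f'(t_1)|\ge|\operatorname{disc}f|$. Hensel's lemma now provides a root.
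\end{proof}

For example, taking $f=t^3-2$ gives a family of groups of order $p^N$, with $N$ fixed, in which being an IYB group is not determined by any congruence condition on $p$.

\section{Conclusions and open questions}

The pre-Lie rings attached to finite braces retain enough information to encode any system of equations. In particular, the powerful $p$-groups which occur as adjoint groups of braces cannot be described by a criterion testable in polynomial time, unless $\mathrm P=\mathrm{NP}$.

The semisimple action of $\tau$ is essential in Section \ref{secg}. Because of it, $\g$ is not nilpotent, and the class of $G(\g,p,k)$ grows with $k$. We have not settled the following questions.

\begin{question}
Does Theorem \ref{fields} hold with a nilpotent Lie ring in place of $\g$?
\end{question}

\begin{question}
Is there a constant $c$ such that recognising IYB groups is NP-hard among $p$-groups of class at most $c$?
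\end{question}

\end{document}
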